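\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Corollary}[theorem]{Corollary}
\newtheorem{Definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\newcommand{\WF}{\mathrm{WF}}

\begin{document}
\title{\bf A short proof of the $C^\infty$ reflection principle for CR mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Berhanu and Xiao on the generic smoothness of $C^k$ CR mappings from an abstract CR manifold into a strongly pseudoconvex hypersurface, and of their regularity theorem for nondegenerate mappings. Almost analytic extensions are replaced by a Newton step and an elementary $L^2$ estimate.
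\end{abstract}

\section{Introduction}

This note concerns the smoothness of finitely differentiable CR mappings whose target may have a larger CR dimension than their source. Berhanu and Xiao [BX1] proved that a $C^k$ CR mapping from an abstract CR manifold of CR dimension $n$ into a strongly pseudoconvex hypersurface in $\C^{n+k}$ is smooth on a dense open set, provided that its differential is injective on the CR bundle and the Levi form of the source vanishes at no nonzero characteristic covector. This settled a conjecture of X.~Huang. They also extended Lamel's theorem [La] on nondegenerate mappings to abstract sources. We reprove both results under the same hypotheses.

The equidimensional theory goes back to Fefferman [Fe], with proofs by reflection due to Nirenberg, Webster and Yang [NWY] and to Pinchuk and Khasanov [PK]. In positive codimension, generic analyticity between real analytic hypersurfaces was established by Forstneri\v c [Fr] and Huang [Hu]. More general targets have since been treated in [BX2], [KLX], [GL], and by Lamel and Mir [LM1], [LM2], whose theorems generalize those of [BX1].

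The analytic core of the smooth results is a statement of the following kind. Suppose $\Phi(f,w)=0$, where $\Phi(Z,W)$ is smooth in $Z$ and holomorphic in $W$, and $\Phi_Z$ is invertible. If the wave front sets of $f$ and $w$ lie on opposite sides of a hyperplane, then $f$ is smooth. In [La] and [BX1] one extends the functions to wedges, solves the equation by an almost holomorphic implicit function theorem, estimates $\bar\partial$ of the solution, and applies a smooth edge-of-the-wedge theorem. The proofs in [LM1] and [LM2] also go through almost analytic extensions.

Our contribution is a direct proof of this statement (Theorem \ref{reflection}), in which nothing is extended and no nonlinear equation is solved. Let $g$ be the regularization of $f$ at frequency $\lambda$. Taylor's formula gives
$$f=\Psi(g,w,\bar f)+O(|f-g|^2),$$
with $\Psi$ holomorphic in its last two arguments. Up to smooth terms these two arguments have only negative frequencies, so the first term has almost no positive frequencies much larger than $\lambda$. The quadratic term is smaller than $f-g$ by a factor $\lambda^{-1}$. Hence $f$ gains half a derivative, and the argument can be repeated.

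Several ingredients are borrowed. Combining smoothing with a quadratic error is the idea of the Nash--Moser method [Mo], and is close to Bony's paralinearization [Bo]. Lemma \ref{hardy} adapts familiar facts about Toeplitz operators and the algebra $H^\infty+C$ (see [Sa]). Lemma \ref{lewy}, which replaces the FBI transform argument of [BX1], is a case of H\"ormander's commutator estimate [H1]; we prove it in full. The geometric plan of Section 4 is that of [BX1], which follows [Fr] and [Hu]. There we use a CR frame of an annihilator, in the spirit of [LM1], so that no normalization of the target and no determinant identities are needed.

Section 2 contains the statements and a preliminary result on wave front sets. The reflection principle and the theorem on nondegenerate mappings are proved in Section 3. The main theorem and Huang's conjecture are proved in Section 4.

\section{Statements of the results and the proof of a preliminary result}

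Manifolds are $C^\infty$ and CR mappings are at least $C^1$. Let $(M,\V)$ be an abstract CR manifold of real dimension $m$ and CR dimension $n$. Thus $\V\subset\C TM$ is an involutive subbundle of rank $n$ with $\V\cap\overline\V=0$. We denote a local basis of $\V$ by $L_1,\dots,L_n$, and the bundle of real covectors annihilating $\V$ by $T^0$. The Levi form at $\xi\in T^0_p$ is the Hermitian form on $\V_p$ given by
$$\mathcal L_\xi(L,L')=\frac1{2i}\langle\xi,[L,\overline{L'}](p)\rangle .$$
For a word $I=(i_1,\dots,i_j)$, possibly empty, put $L^I=L_{i_1}\cdots L_{i_j}$ and $|I|=j$. Smooth functions of $Z\in\C^N$ are written $\rho(Z)$, and $\rho_Z=(\partial\rho/\partial Z_1,\dots,\partial\rho/\partial Z_N)$.

\begin{Definition}[{[La]}]
Let $M'\subset\C^N$ be a generic submanifold with local defining functions $\rho_1,\dots,\rho_{d'}$, and let $H:M\to M'$ be a CR mapping of class $C^k$. For $l\le k$ set
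$$E_l(p)=\mathrm{Span}_\C\{L^I(\rho_{\mu,Z}(H))(p):\ |I|\le l,\ 1\le\mu\le d'\}.$$
The mapping is $k_0$-nondegenerate at $p$ if $k_0$ is the least $l$ with $E_l(p)=\C^N$.
\end{Definition}

By involutivity, the ordered products $L_1^{\alpha_1}\cdots L_n^{\alpha_n}$ used in [La] and [BX1] give the same spaces. The next two results are Theorems 2.3 and 2.5 of [BX1]. The second is the main theorem.

\begin{theorem}\label{nondeg}
Let $M'\subset\C^N$ be a generic submanifold and let $H:M\to M'$ be a CR mapping of class $C^{k_0}$ which is $k_0$-nondegenerate at $p$. Suppose that $\WF(H_j)|_p\subset\Gamma$ for all $j$, where $\Gamma\subset T^0_p$ is an open convex cone, $0\notin\Gamma$. Then $H$ is $C^\infty$ near $p$.
\end{theorem}

The condition $0\notin\Gamma$ only excludes $\Gamma=T_p^0$; in [BX1] the cone is taken to be acute.

\begin{theorem}\label{main}
Let $(M,\V)$ be an abstract CR manifold of CR dimension $n\ge1$ such that $\mathcal L_\xi$ has a nonzero eigenvalue for every nonzero $\xi\in T^0$. Let $M'\subset\C^{n+k}$, $k\ge1$, be a strongly pseudoconvex hypersurface. If $F:M\to M'$ is a CR mapping of class $C^k$ and $dF$ is injective on $\V_p$ for every $p\in M$, then $F$ is $C^\infty$ on a dense open subset of $M$.
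\end{theorem}

\begin{Corollary}[Huang's conjecture]\label{huang}
Every $C^k$ CR mapping between strongly pseudoconvex hypersurfaces $M\subset\C^{n+1}$ and $M'\subset\C^{n+k}$, $n,k\ge1$, is $C^\infty$ on a dense open subset of $M$.
\end{Corollary}

We write $\hat u(\xi)=\int e^{-ix\cdot\xi}u(x)\,dx$ and $\varphi_\lambda(x)=\lambda^m\varphi(\lambda x)$. The norm of $L^2(\R^m)$ is $\|\cdot\|$. The wave front set of a vector-valued function is the union of those of its components. From microlocal analysis we need only the following basic facts [H2, \S\S8.1--8.3].
\begin{itemize}
\item[(W1)] $\WF(u)$ is a closed conic subset of $T^*M\setminus0$, independent of coordinates. It is empty over $p$ exactly when $u$ is smooth near $p$.
\item[(W2)] $\WF(Pu)\subset\WF(u)\subset\WF(Pu)\cup\mathrm{Char}\,P$ for every differential operator $P$ with smooth coefficients. In particular $\WF(u)\subset T^0$ if $u$ is CR.
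\item[(W3)] If $u$ has compact support in $\R^m$ and $\xi\ne0$, then $\hat u$ decreases rapidly in a conic neighborhood of $\xi$ if and only if $(x,\xi)\notin\WF(u)$ for all $x$.
\end{itemize}

\begin{Definition}
Let $e\in T_pM$. A function $u$ defined near $p$ is $e$-positive if $\langle\xi,e\rangle>0$ for every $\xi\in\WF(u)|_p$.
\end{Definition}

The preliminary result is the part of [BX1, Theorem 2.9] that we need.

\begin{theorem}\label{positive}
If $\mathcal L_\xi\ne0$ for every nonzero $\xi\in T^0_p$, then there is $e\in T_pM$ such that every continuous CR function near $p$ is $e$-positive.
\end{theorem}

\begin{lemma}\label{lewy}
Let $L$ be a smooth complex vector field near $p$, and let $T$ be the real vector field $\frac1{2i}[L,\bar L]$. If $u$ is continuous and $Lu=0$, then $\langle\xi,T(p)\rangle\ge0$ for all $\xi\in\WF(u)|_p$.
\end{lemma}

\begin{proof}
We may assume $T(p)\neq0$ and choose coordinates in which $T=\partial_1$ near $p$. After cutting off the coefficients, $L=\sum a_j\partial_j$ with $a_j\in C_0^\infty(\R^m)$, while $[L,\bar L]=2i\partial_1$ and $Lu=0$ on an open neighborhood $U$ of $p$. Let $\mathcal S_-$ be the set of functions $\varphi$ with $\hat\varphi\in C_0^\infty(\{\xi_1<0\})$. It is stable under differentiation and under multiplication by polynomials. We show by induction on $\nu=0,1,\dots$ that, as $\lambda\to\infty$,
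\begin{equation}\label{decay}
\|\varphi_\lambda*(\psi u)\|=O(\lambda^{-\nu/2})\qquad\text{for all }\varphi\in\mathcal S_-,\ \psi\in C_0^\infty(U).
\end{equation}
The case $\nu=0$ is Young's inequality. Assume \eqref{decay} for $\nu$, and put $v=\varphi_\lambda*(\psi u)$.

Let $X=\sum b_j\partial_j$ be a vector field whose coefficients have bounded derivatives of all orders. In
$$Xv(x)=\lambda\sum_j\int b_j(x)\,(\partial_j\varphi)_\lambda(x-y)\,(\psi u)(y)\,dy,$$
expand $b_j(x)$ about $y$ by Taylor's formula and bound the remainder by Young's inequality. For every $J$ this gives
\begin{equation}\label{expand}
Xv=\sum_j\sum_{|\alpha|\le J}\frac{\lambda^{1-|\alpha|}}{\alpha!}\,(x^\alpha\partial_j\varphi)_\lambda*(\psi u\,\partial^\alpha b_j)+O_{L^2}(\lambda^{-J}).
\end{equation}
Take first $X=L$. Since $Lu=0$ on $U$, the terms with $\alpha=0$ add up to
$$\varphi_\lambda*\sum_j\partial_j(a_j\psi u)=\varphi_\lambda*\Big(u\sum_j\partial_j(a_j\psi)\Big).$$
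The induction hypothesis applies to this function and to each term with $\alpha\ne0$, so $\|Lv\|=O(\lambda^{-\nu/2})$. Take next $X=[L,\bar L]-2i\partial_1$. Its coefficients vanish on $U$, so \eqref{expand} gives $\|Xv\|=O(\lambda^{-J})$ for every $J$.

The adjoint of $L$ is $L^*=-\bar L-\sum\partial_j\bar a_j$. Hence $[L^*,L]$ equals $2i\partial_1+X$ plus a bounded function, and $([L^*,L]v,v)=\|Lv\|^2-\|L^*v\|^2\le\|Lv\|^2$. On the support of $\hat v$ the symbol $-2\xi_1$ of $2i\partial_1$ is at least $c\lambda$, for some $c>0$. Therefore
$$c\lambda\|v\|^2\le(2i\partial_1v,v)\le\|Lv\|^2+\|Xv\|\,\|v\|+C\|v\|^2=O(\lambda^{-\nu}),$$
which is \eqref{decay} for $\nu+1$.

Given $\xi^0$ with $\xi^0_1<0$, choose $\varphi\in\mathcal S_-$ with $\hat\varphi=1$ on a ball $B$ centered at $\xi^0$, and choose $\psi=1$ near $p$. By \eqref{decay}, the $L^2$ norm of $\widehat{\psi u}$ on $\lambda B$ decreases rapidly in $\lambda$. The same holds for each derivative of $\widehat{\psi u}$, on replacing $\psi$ by $x^\alpha\psi$. By Sobolev's inequality on unit balls, $\widehat{\psi u}$ decreases rapidly in a conic neighborhood of $\xi^0$. Thus $\xi^0\notin\WF(u)|_p$.
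\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Take $e=\frac1{2i}\sum_j[L_j,\bar L_j](p)$. Let $u$ be a continuous CR function and $\xi\in\WF(u)|_p$. Then $\xi\in T_p^0\setminus0$ by (W2). Lemma \ref{lewy}, applied to all sections of $\V$, shows that $\mathcal L_\xi$ is positive semidefinite. Since $\mathcal L_\xi\ne0$, its trace $\sum_j\mathcal L_\xi(L_j,L_j)=\langle\xi,e\rangle$ is positive.
\end{proof}

\section{Proof of Theorem \ref{nondeg}}

Both Theorem \ref{nondeg} and Theorem \ref{main} rest on the following reflection principle, in which no CR structure appears.

\begin{theorem}\label{reflection}
Let $e\in T_pM$. Let $f$ be a $\C^N$-valued $C^1$ function and $w$ a $\C^q$-valued continuous function near $p$, with $f$ and $\bar w$ both $e$-positive. Let $\Phi(Z,W)$ be a smooth vector-valued function near $(f(p),w(p))$, holomorphic in $W$. Suppose that $\Phi(f,w)=0$ near $p$ and that the matrix $\Phi_Z(f(p),w(p))$ has rank $N$. Then $f$ is $C^\infty$ near $p$.
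\end{theorem}

Let $\Pi_\Lambda$ be the orthogonal projection of $L^2(\R^m)$ that multiplies the Fourier transform by the characteristic function of $\{\xi_1>\Lambda\}$. Let $\mathcal A$ be the space of bounded continuous functions $u\in L^2(\R^m)$ with $\Pi_0u=0$.

\begin{lemma}\label{hardy}
{\rm(a)} If $u\in\mathcal A$ and $c\in L^2$, then $\|\Pi_\Lambda(uc)\|\le\|u\|_\infty\|\Pi_\Lambda c\|$.

{\rm(b)} Let $\omega$ be continuous with compact support, and suppose that $\hat\omega$ decreases rapidly in $\{\xi_1\ge0\}$. Then for every $\varepsilon>0$ we can write $\omega=\omega_0+u$ with $\omega_0\in C^\infty$, $u\in\mathcal A$ and $\|u\|_\infty<\varepsilon$.
\end{lemma}

\begin{proof}
(a) The Fourier transform of $u(c-\Pi_\Lambda c)$ is a convolution of $L^2$ functions supported in $\{\xi_1\le0\}$ and in $\{\xi_1\le\Lambda\}$. It is therefore supported in $\{\xi_1\le\Lambda\}$, and so $\Pi_\Lambda(uc)=\Pi_\Lambda(u\,\Pi_\Lambda c)$.

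(b) The function $\Pi_0\omega$ is smooth with bounded derivatives. Hence $h=\omega-\Pi_0\omega$ belongs to $\mathcal A$ and is uniformly continuous. Take $u=h-\varphi_\lambda*h$, where $\varphi\in C_0^\infty$, $\int\varphi=1$, and $\lambda$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reflection}]
If $e=0$, then $\WF(f)|_p$ is empty and we are done. Otherwise choose coordinates with $e=\partial_1$. Keep $N$ components of $\Phi$ for which $\Phi_Z(f(p),w(p))$ is invertible. By (W1), $p$ has a neighborhood $U$ over which $\Phi(f,w)=0$, the matrix $\Phi_Z(f,w)$ is invertible, and $\xi_1>0$ on $\WF(f)\cup\WF(\bar w)$. By (W3), for each $\psi\in C_0^\infty(U)$ there is $K>0$ such that
\begin{equation}\label{cone}
\widehat{\psi f}\ \text{ and }\ \widehat{\psi\bar w}\ \text{ decrease rapidly in }\{|\xi|\ge K\xi_1\}.
\end{equation}
It suffices to prove, for $s\ge0$, that $f\in H^s_{\rm loc}(U)$ implies $f\in H^{s+1/2}_{\rm loc}(U)$.

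Fix $x_0\in U$, and multiply $f$ and $w$ by a real cutoff in $C^\infty_0(U)$ equal to $1$ near $x_0$. Then $f\in C_0^1\cap H^s(\R^m)$, and the equation still holds near $x_0$. Put $\omega=(w,\bar f)$. Conjugating \eqref{cone}, we see that $\hat\omega$ decreases rapidly in $\{\xi_1\ge0\}$.

\medskip
\noindent{\it Step 1: the Newton step.} With $\Omega=(W,\zeta)\in\C^q\times\C^N$, define
$$\Psi(Z,\Omega)=Z-\Phi_Z(Z,W)^{-1}\big(\Phi(Z,W)+\Phi_{\bar Z}(Z,W)(\zeta-\bar Z)\big).$$
For some $r>0$, this map is smooth, and holomorphic in $\Omega$, near the closed polydisc of radius $3r$ centered at $(f(x_0),\omega(x_0))$. Choose $\chi\in C_0^\infty(U)$ equal to $1$ near $x_0$. We take its support so small that on it the previous cutoff equals $1$ and $(f,\omega)$ stays in the concentric polydisc of radius $r$.

Let $g=\varphi_\lambda*f$, where $\hat\varphi\in C_0^\infty$ equals $1$ on the unit ball. Since $f$ is Lipschitz and belongs to $H^s$, we have for $\lambda\ge1$
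\begin{equation}\label{smoothing}
\|f-g\|_\infty\le C\lambda^{-1},\qquad\|f-g\|\le C\lambda^{-s},\qquad\|\partial_1^jg\|_\infty\le C_j\lambda^j.
\end{equation}
From now on $\lambda$ is large, and constants are independent of $\lambda$, $\Lambda$ and the multiindex $\beta$. On the support of $\chi$, Taylor's formula in $Z$ gives
$$0=\Phi(g,w)+\Phi_Z(g,w)(f-g)+\Phi_{\bar Z}(g,w)(\bar f-\bar g)+O(|f-g|^2).$$
Multiplying by $\Phi_Z(g,w)^{-1}$, we get $f=\Psi(g,\omega)+O(|f-g|^2)$. Hence
\begin{equation}\label{newton}
\|\chi f-\chi\Psi(g,\omega)\|\le C\|f-g\|_\infty\|f-g\|\le C\lambda^{-s-1}.
\end{equation}

\medskip
\noindent{\it Step 2: the positive frequencies of $\chi\Psi(g,\omega)$.} By Lemma \ref{hardy}(b), write $\omega=\omega_0+u$, where $\omega_0$ is smooth and the components of $u$ lie in $\mathcal A$ and are bounded by $r/2$. This splitting does not depend on $\lambda$. Expand in powers of $u$:
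$$\chi\Psi(g,\omega)=\sum_\beta c_\beta u^\beta,\qquad c_\beta=\frac{\chi}{\beta!}\,(\partial_\Omega^\beta\Psi)(g,\omega_0).$$
Every derivative of $\Psi$ is holomorphic in $\Omega$. By Cauchy's inequalities on polydiscs of radius $r$, the derivatives of order at most $J$ of $\partial^\beta_\Omega\Psi/\beta!$ are bounded by $C_Jr^{-|\beta|}$ at the points $(g(x),\omega_0(x))$, $x\in\mathrm{supp}\,\chi$. In particular the series converges uniformly, and hence in $L^2$. The chain rule and \eqref{smoothing} give, for $\Lambda>0$,
$$\|\Pi_\Lambda c_\beta\|\le\Lambda^{-J}\|\partial_1^Jc_\beta\|\le C_J(\lambda/\Lambda)^Jr^{-|\beta|}.$$
Applying Lemma \ref{hardy}(a) once for each factor of $u^\beta$, we obtain
\begin{equation}\label{tail}
\|\Pi_\Lambda(\chi\Psi(g,\omega))\|\le\sum_\beta(r/2)^{|\beta|}\|\Pi_\Lambda c_\beta\|\le C'_J(\lambda/\Lambda)^J.
\end{equation}

\medskip
\noindent{\it Step 3: the gain.} By \eqref{newton} and \eqref{tail}, for every $J$,
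$$\|\Pi_\Lambda(\chi f)\|\le C\lambda^{-s-1}+C'_J(\lambda/\Lambda)^J.$$
Take $\lambda=\Lambda^\theta$ with $\theta=(s+\frac23)/(s+1)<1$, and then take $J$ large. It follows that $\|\Pi_\Lambda(\chi f)\|=O(\Lambda^{-s-2/3})$ as $\Lambda\to\infty$. Now use \eqref{cone} with $\psi=\chi$. If $|\xi|>K\Lambda$, then either $\xi_1>\Lambda$, or $\xi$ lies in the cone where $\widehat{\chi f}$ decreases rapidly. So the $L^2$ norm of $\widehat{\chi f}$ on $\{|\xi|>R\}$ is $O(R^{-s-2/3})$. Summing over dyadic $R$ gives $\chi f\in H^{s+1/2}$. As $x_0\in U$ was arbitrary, the proof is complete.
\end{proof}

The equations to which we apply Theorem \ref{reflection} come from the chain rule, as in [La].

\begin{lemma}\label{prolong}
Let $H:M\to\C^N$ be a CR mapping of class $C^l$, and let $\rho$ be a smooth function with $\rho(H)=0$. Let $w$ be the list of the continuous functions $L^I\bar H$, $|I|\le l$. For each word $I$ with $|I|\le l$ there is a function $\Phi_I(Z,W)$, smooth in $Z$ and polynomial in $W$, such that
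$$\Phi_I(H,w)=0,\qquad(\Phi_I)_Z(H,w)=L^I(\rho_Z(H)).$$
Moreover, $\bar w$ is $e$-positive whenever $H$ is.
\end{lemma}

\begin{proof}
Since $L_jH=0$, we have $L_j(h(H))=\sum_\nu h_{\bar Z_\nu}(H)L_j\bar H_\nu$ for every smooth $h$. By induction there are polynomials $P_{I,\gamma}$, independent of $h$, such that
$$L^I(h(H))=\sum_{|\gamma|\le|I|}(\partial_{\bar Z}^\gamma h)(H)\,P_{I,\gamma}(w).$$
Set $\Phi_I(Z,W)=\sum_\gamma\partial^\gamma_{\bar Z}\rho(Z)P_{I,\gamma}(W)$, and apply this identity to $h=\rho$ and to $h=\rho_{Z_\mu}$. The last assertion follows from (W2), since $\bar w$ consists of derivatives of $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nondeg}]
The open convex set $\Gamma$ does not contain $0$, so some linear form on $T^0_p$ is positive on $\Gamma$. This form is given by a vector $e\in T_pM$, and $H$ is $e$-positive. Apply Lemma \ref{prolong} with $l=k_0$ to each defining function of $M'$, and collect the resulting functions into one map $\Phi$. The rows of $\Phi_Z(H(p),w(p))$ span $E_{k_0}(p)=\C^N$. By Theorem \ref{reflection}, $H$ is smooth near $p$.
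\end{proof}

\section{Proof of Theorem \ref{main}}

Put $N=n+k$. We work locally, with a real defining function $\rho$ of $M'$. For $b,v\in\C^N$ let $b\cdot v=\sum b_\mu v_\mu$, and let $E_l^\perp$ be the annihilator of $E_l$ for this bilinear pairing. Set
$$a=\rho_Z(F),\qquad Q(v,v')=\sum_{\mu,\nu}\rho_{Z_\mu\bar Z_\nu}(F)\,v_\mu\overline{v'_\nu}.$$
By strong pseudoconvexity, we can choose the sign of $\rho$ so that $Q$ is positive definite on $\{v:a\cdot v=0\}$. The vectors $V_j=\bar L_jF$ satisfy
\begin{equation}\label{gram}
a\cdot V_j=0,\qquad(L_ia)\cdot V_j=Q(V_j,V_i).
\end{equation}
The first identity is $\bar L_j(\rho(F))=0$, and the second is the chain rule. The differential $dF$ is injective on $\V_p$ exactly when $V_1(p),\dots,V_n(p)$ are linearly independent.

\begin{lemma}\label{frame}
Every nonempty open subset of $M$ contains a nonempty open set $O$ with the following property. For some $l\le k$ and $t\ge0$ there are $C^1$ CR mappings $\kappa_1,\dots,\kappa_t:O\to\C^N$ which form a basis of $E_l^\perp$ at each point of $O$.
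\end{lemma}

\begin{proof}
The functions $r_l=\dim E_l$, $1\le l\le k$, are lower semicontinuous and take finitely many values. Passing successively to the open sets where they are maximal, we find $O$ on which all of them are constant. The matrix $(Q(V_j,V_i))$ is invertible and $a\neq0$, so by \eqref{gram} the vectors $a,L_1a,\dots,L_na$ are independent. Thus $r_1=n+1$. If $r_1<r_2<\dots<r_k$, then $r_k=N$, and we take $l=k$ and $t=0$.

Otherwise $E_l=E_{l+1}$ on $O$ for some $l\le k-1$. The vectors $L^Ia$, $|I|\le l$, are then of class $C^1$. After shrinking $O$ and permuting the coordinates of $\C^N$, some $r_l$ of them form the rows of a matrix $(A\ \,B)$ with $A$ invertible. Let $t=N-r_l$, and let $\kappa_1,\dots,\kappa_t$ be the columns of
$$\begin{pmatrix}-A^{-1}B\\ \mathrm{Id}_t\end{pmatrix}.$$
They form a $C^1$ basis of $E_l^\perp$. For $|I|\le l$ we have $L_jL^Ia\in E_{l+1}=E_l$, and therefore
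$$0=L_j(L^Ia\cdot\kappa_i)=L^Ia\cdot L_j\kappa_i.$$
So $L_j\kappa_i$ lies in $E_l^\perp$. Its last $t$ components vanish, and hence $L_j\kappa_i=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The set of points near which $F$ is smooth is open. It is thus enough to show that it contains every point $p$ of a set $O$ as in Lemma \ref{frame}.

Let $w$ and $\Phi_I$, $|I|\le l$, be given by Lemma \ref{prolong} for $H=F$. Conjugating the identities $a\cdot\kappa_i=0$, we obtain $t$ more equations:
\begin{equation}\label{extra}
\rho_{\bar Z}(F)\cdot\bar\kappa_i=0,\qquad1\le i\le t.
\end{equation}
Together with the equations $\Phi_I(F,w)=0$, they form a system $\Phi(F,\tilde w)=0$, where $\tilde w=(w,\bar\kappa_1,\dots,\bar\kappa_t)$ and $\Phi$ is smooth in its first argument and polynomial in its second. By Theorem \ref{positive}, the CR mappings $F,\kappa_1,\dots,\kappa_t$ are $e$-positive for a single $e\in T_pM$. Hence the conjugate of $\tilde w$ is $e$-positive.

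Let $v$ be in the kernel of $\Phi_Z(F(p),\tilde w(p))$. The rows that come from the $\Phi_I$ say that $v\in E_l(p)^\perp$, and in particular that $a\cdot v=0$. The rows that come from \eqref{extra} say that $Q(v,\kappa_i)=0$ for all $i$. Since $v$ is a linear combination of the $\kappa_i(p)$, we get $Q(v,v)=0$, and so $v=0$. Thus $\Phi_Z$ has rank $N$, and Theorem \ref{reflection} shows that $F$ is smooth near $p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{huang}]
Since $L_iF=0$, the distribution $L_iV_j$ equals the continuous function $[L_i,\bar L_j]F$. Applying $L_i$ to $a\cdot V_j=0$ and using \eqref{gram}, we find
$$Q(V_j,V_i)=-a\cdot[L_i,\bar L_j]F.$$
The covector $X\mapsto a\cdot XF$ annihilates $\V\oplus\overline\V$, which has corank one. So at each point the matrix $(Q(V_j,V_i))$ is a scalar multiple of the invertible Levi matrix of $M$. Consequently the $V_j$ are either independent or all zero.

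Theorem \ref{main} applies on the open set where they are independent. In the interior of its complement, $F$ is annihilated by the $L_j$, the $\bar L_j$ and their brackets. These span $\C TM$, so $F$ is locally constant there. The union of the two open sets is dense in $M$.
\end{proof}

\end{document}
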